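\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}

\title[Markov-monodromy tuples]{Markov-monodromy tuples of arbitrary genus and length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov number, Cohn matrix, Markov-monodromy matrix, mapping class group, triangulation}
\subjclass[2020]{11D25, 20H05, 57K20}

\begin{document}
\begin{abstract}
Gyoda, Maruyama and Sato classified the factorizations of a parabolic matrix of level $3k+3$ into three elements of $SL(2,\ZZ)$ of trace $-k$, assuming that the $(1,2)$-entries form a generalized Markov triple. We remove this assumption and extend the classification to any number of factors and any genus. For $g$ commutators and $n$ factors of traces $-k_1,\dots,-k_n\le0$, we show that the level of a non-degenerate factorization is at most $\Lambda=12g-6+\sum_j(k_j+3)$. The bound is optimal, and the factorizations attaining it form, up to signs, exactly $\Lambda(6g+2n-4)!/(12^gg!(3g+n-2)!)$ free orbits of the mapping class group. The same bound holds in many other subgroups of $SL(2,\CC)$, where equality forces integrality up to conjugation.
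\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Background}
Let $k_1,k_2,k_3\in\ZZ_{\ge0}$. Our starting point is the equation
\begin{equation}\label{eq:GM}
a^2+b^2+c^2+k_1bc+k_2ca+k_3ab=\lambda abc.
\end{equation}
For $\lambda=3+k_1+k_2+k_3$, Gyoda and Matsushita \cite{GMat} showed that Vieta jumpings generate its positive integer solutions from $(1,1,1)$. If moreover $k_1=k_2=k_3=k$, these solutions are called \emph{$k$-GM triples}. The classical Markov triples are the case $k=0$.

Throughout the paper, we write
\[
U(s)=\begin{bmatrix}1&0\\-s&1\end{bmatrix},\qquad T_\lambda=-U(\lambda),\qquad N=\{\pm U(s)\mid s\in\CC\}.
\]
Gyoda, Maruyama and Sato \cite{GMS} call $(X,Y,Z)\in SL(2,\ZZ)^3$ a \emph{$k$-Markov-monodromy triple}, or \emph{$k$-MM triple}, when
\begin{itemize}
\item[(i)] $\tr X=\tr Y=\tr Z=-k$,
\item[(ii)] $XYZ=T_{3k+3}$,
\item[(iii)] $(x_{12},y_{12},z_{12})$ is a $k$-GM triple.
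\end{itemize}
We refer to (iii) as the \emph{Markov condition}. Their main results \cite[Theorems 1.3--1.7]{GMS} arrange all $k$-MM triples in binary trees generated by the \emph{braid moves}
\begin{equation}\label{eq:braid}
(X,Y,Z)\mapsto(X,Z,Z^{-1}YZ),\qquad (X,Y,Z)\mapsto(Y,Y^{-1}XY,Z)
\end{equation}
and their inverses. They also give two bijections $\Phi,\Psi$ onto the generalized Cohn triples of \cite{GMar}, which extend those of Cohn \cite{Cohn}. Banaian and Gyoda \cite{BG} carried this theory over to unequal $k_i$ and to matrices of Laurent polynomials. In both papers, the $(1,2)$-entries are required from the outset to be generalized Markov numbers or the corresponding cluster variables.

Three questions arise. Is the Markov condition needed? What distinguishes the number $3k+3$? What replaces the trees when there are more factors? We answer all three by showing that $k$-MM triples solve an extremal problem which makes sense on every surface.

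\subsection{Removal of the Markov condition}
\begin{theorem}[Corollary \ref{cor:equal}]\label{intro:three}
Let $k\in\ZZ_{\ge0}$, and let $(X,Y,Z)\in SL(2,\ZZ)^3$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{itemize}
\item[(1)] If $k\ne0,2$, then $(X,Y,Z)$ is a $k$-MM triple.
\item[(2)] If $k=0$, the same is true after changing the signs of two factors, if necessary.
\item[(3)] If $k=2$, the triples violating {\rm(iii)} are exactly those in $N^3$ and those braid equivalent to a triple of the form $(T_9,M,M^{-1})$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:three} treats unequal traces, and Corollary \ref{cor:cohn} gives the counterpart for Cohn triples. We also show that $\Psi$ is the composition of $\Phi$ with a reflection of the punctured disk, which answers the question in \cite[Section 5.4]{GMS}.

\subsection{Optimal bound and classification on all surfaces}
Fix $g,n\ge0$ with $4g+n\ge3$. A subgroup $\Gamma\subset SL(2,\CC)$ containing $-I$ is called \emph{admissible} if every $M\in\Gamma$ with $|m_{12}|<1$ lies in $N$. Examples are $SL(2,\ZZ)$ and $SL(2,\mathcal O)$, where $\mathcal O$ is an imaginary quadratic order with unit group $\{\pm1\}$. By Shimizu's lemma, every discrete subgroup of $SL(2,\RR)$ containing $\pm U(1)$ is also admissible.

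A \emph{tuple of type $(g;k_1,\dots,k_n)$ and level $\lambda$} in $\Gamma$ consists of matrices $A_i,B_i,X_j\in\Gamma$ such that
\begin{equation}\label{eq:tuple}
[A_1,B_1]\cdots[A_g,B_g]\,X_1\cdots X_n=\pm U(\lambda),\qquad \tr X_j=-k_j.
\end{equation}
Let $\Sigma_{g,n}$ be the oriented surface of genus $g$ with one boundary circle and $n$ punctures. A tuple is a representation of its fundamental group, with base point $*$ on the boundary, and the product in \eqref{eq:tuple} is the image of the boundary loop. Thus tuples are acted on by the mapping class group $\Mod_{g,n}$, which fixes the boundary and the punctures pointwise. For $g=0$ this is the pure braid group.

A tuple is \emph{degenerate} if some tuple in its orbit has a factor $X_j\in N$. Such a factor can be conjugated past the others and absorbed into the right-hand side of \eqref{eq:tuple}. If no $k_j$ equals $\pm2$, every tuple is non-degenerate. Our main result is the following.

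\begin{theorem}[Theorems \ref{thm:bound}, \ref{thm:bijection}, \ref{thm:count}]\label{intro:main}
Let $k_1,\dots,k_n\in\ZZ_{\ge0}$ and
\[
\Lambda=12g-6+\sum_{j=1}^n(k_j+3).
\]
Consider non-degenerate tuples of type $(g;k_1,\dots,k_n)$ in an admissible group $\Gamma$.
\begin{itemize}
\item[(1)] The level satisfies $|\lambda|\le\Lambda$.
\item[(2)] Every such tuple of level $\Lambda$ is conjugate, by an element of $N$, to a tuple in $SL(2,\ZZ)$.
\item[(3)] For $\Gamma=SL(2,\ZZ)$, the tuples of level $\Lambda$, taken up to the signs of the matrices, are in explicit $\Mod_{g,n}$-equivariant bijection with the marked triangulations of $\Sigma_{g,n}$. The action is free, and the number of orbits is
\[
\Lambda\cdot\frac{(6g+2n-4)!}{12^g\,g!\,(3g+n-2)!}.
\]
\end{itemize}
In particular, the bound in {\rm(1)} is attained for all $g,n,k_1,\dots,k_n$.
\end{theorem}

For type $(0;k,k,k)$ we have $\Lambda=3k+3$, so the level in (ii) is the largest possible one. Degenerate tuples have to be excluded, since $(T_\lambda,M,M^{-1})$ has level $\lambda$ for every $\lambda$. We prove (1) more generally for complex traces and for several boundary circles.

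\subsection{Triples of lower level}
For three factors of equal trace, we also treat the other non-zero levels.

\begin{theorem}[Theorem \ref{thm:lower}]
Let $k\in\ZZ_{\ge0}$ and $\lambda\ne0$. The non-degenerate triples in $SL(2,\ZZ)$ satisfying {\rm(i)} and $XYZ=T_\lambda$ form finitely many braid orbits. Each orbit contains a triple whose $(1,2)$-entries have absolute value at most $8(k+1)^2/|\lambda|$. For $k\ge1$, the levels $\lambda\ge2k+3$ that occur are exactly the numbers $2k+d+(k+2)/d$, where $d$ is a positive divisor of $k+2$.
\end{theorem}

We do not classify the lower levels for general $(g,n)$, and we make no claim on the uniqueness conjectures discussed in \cite{GMS}.

\subsection{Method and related work}
We regard $(1,2)$-entries as lengths of arcs. We choose a triangulation that nearly minimizes the sum, over all triangles, of the product of the three side lengths. Schur's inequality then bounds the level, and equality forces every length to be $1$.

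The lengths, corner weights and Delaunay condition used here come from Penner's theory \cite{Pen}, and the flip at a monogon comes from Chekhov and Shapiro \cite{CS}. Gyoda \cite{Gorb} realized generalized Markov numbers as such lengths on a hyperbolic orbifold. These works start from a hyperbolic structure. Our representations are not assumed to be faithful or positive, and arcs may have length zero.

For $(g,n)=(1,0)$, our inequality is essentially Bowditch's bound for Markoff maps \cite{Bow}. Palesi \cite{Pal} studies analogous bounds for traces of simple closed curves. The term $12g-6$ is familiar from the cusp length estimates of Agol \cite{Agol} and Lackenby \cite{Lac}, and the case $n=0$ of the classification is closely related to the maximal Wicks forms counted in \cite{BV}. For $g=0$ and $k_j=2$, Degtyarev \cite{Deg} constructed inequivalent factorizations from trivalent trees; see Example \ref{ex:count}. Chen and Huang \cite{CH} determined the positive solutions of \eqref{eq:GM} at every level for $(k_1,k_2,k_3)=(2,0,0)$. General finiteness theorems for integral points of character varieties are due to Whang \cite{Wh}.

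\section{Triangulations and lengths of arcs}
In this section, we express the level in terms of a triangulation. Standard facts on arcs and mapping classes \cite[Chapters 1, 2]{FM} are used freely.

\subsection{Matrices}
For $m\ne0$, put $W(m)=\begin{bmatrix}0&m\\-1/m&0\end{bmatrix}$ and $W=W(1)$. Then $W(m)^{-1}=-W(m)$, and
\begin{align}
U(p)W(m)U(q)&=\begin{bmatrix}-mq&m\\mpq-1/m&-mp\end{bmatrix},\label{eq:bruhat}\\
W(a)U(h)W(b)&=\begin{bmatrix}-a/b&-abh\\0&-b/a\end{bmatrix}.\label{eq:WUW}
\end{align}
Every $M\in SL(2,\CC)$ with $m_{12}\ne0$ has a unique expression \eqref{eq:bruhat}. We also have $(WU(1))^3=I$ and $(WU(-1))^3=-I$. From here to the end of Section \ref{sec:max}, matrices are taken up to sign.

\subsection{Surfaces and connections}
A \emph{surface} $\Sigma$ is compact, connected and oriented, with non-empty boundary and $n$ interior marked points, called punctures. Paths and homotopies avoid the punctures. The boundary is oriented so that $\Sigma$ lies on its left. An \emph{arc} is a properly embedded interval, whose endpoints may slide along $\partial\Sigma$ during an isotopy. It is \emph{essential} if it does not cut off an unpunctured disk.

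A \emph{triangulation} is a finite family of disjoint arcs cutting $\Sigma$ into pieces of two kinds:
\begin{itemize}
\item \emph{triangles}, which are unpunctured disks bounded by three sides of arcs alternating with three segments of $\partial\Sigma$,
\item \emph{monogons}, which are once-punctured disks bounded by one side of an arc and one segment of $\partial\Sigma$.
\end{itemize}
These segments of $\partial\Sigma$ are the \emph{corners}. The arcs of a triangulation are essential. By Euler's formula, the number of triangles is
\[
t(\Sigma)=n-2\chi(\Sigma),
\]
where $\chi$ is computed without removing the punctures. The only surfaces with $t(\Sigma)\le0$ are the unpunctured annulus and the disks with at most two punctures. All other surfaces have triangulations, and so does the twice-punctured disk.

\begin{definition}
A \emph{connection} $\rho$ on $\Sigma$ assigns to each homotopy class of paths with fixed endpoints a \emph{holonomy} in $SL(2,\CC)/\{\pm I\}$, such that $\rho(\alpha\beta)=\rho(\alpha)\rho(\beta)$ and paths in $\partial\Sigma$ have holonomy in $N$.
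\begin{itemize}
\item[(1)] The \emph{length} of an arc $\alpha$ is $|\rho(\alpha)_{12}|$.
\item[(2)] The \emph{level} of $\rho$ is $\lambda=\sum_i\lambda_i$, where $U(\lambda_i)$ is the holonomy of the $i$th boundary circle.
\item[(3)] $\rho$ is \emph{degenerate} if there is a simple path from $\partial\Sigma$ to a puncture such that the loop which follows this path, circles the puncture and returns has holonomy in $N$.
\end{itemize}
\end{definition}

Multiplication by $N$ on either side preserves $|m_{12}|$, so length is an isotopy invariant. We denote the trace around the $j$th puncture by $\pm k_j$, and set
\[
\Lambda(\Sigma)=3t(\Sigma)+\sum_{j=1}^n|k_j|.
\]
A \emph{gauge change} replaces $\rho(\alpha)$ by $G(\alpha(0))^{-1}\rho(\alpha)G(\alpha(1))$. Here $G$ is any function with values in $SL(2,\CC)/\{\pm I\}$, not necessarily continuous, such that $G(\partial\Sigma)\subset N$. Gauge changes preserve lengths, the level, the numbers $|k_j|$ and degeneracy.

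A tuple defines a connection on $\Sigma_{g,n}$ with the same level. Indeed, choose a path from $*$ to each point, constant for $*$ and inside the boundary for boundary points, and use these to close paths into based loops. The two notions of degeneracy agree, because $\Mod_{g,n}$ acts transitively on the isotopy classes of simple paths from $*$ to a given puncture. Since $t(\Sigma_{g,n})=4g+n-2$, the number $\Lambda$ in Theorem \ref{intro:main} is $\Lambda(\Sigma_{g,n})$.

\subsection{Weights and flips}
Let $\Delta$ be a triangulation whose arcs have non-zero lengths. We use the same letter for an arc and its length. By \eqref{eq:bruhat}, after a gauge change at the endpoints, each arc $e$ has holonomy $W(m_e)$ with $|m_e|=e$. We then say that $\rho$ is \emph{normalized}. Each corner now has holonomy $U(h)$ for some $h\in\CC$, called its \emph{weight}. The level is the sum of all weights.

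\begin{lemma}\label{lem:flip}
Weights and lengths have the following properties.
\begin{itemize}
\item[(1)] In a triangle with sides $a,b,c$, the corner between $a$ and $b$ has $|h|=c/(ab)$. In the monogon with side $e_j$ around the $j$th puncture, $|h|=|k_j|/e_j$.
\item[(2)] Suppose that $e$ lies between distinct triangles $(a,b,e)$ and $(c,d,e)$, with $a,b,c,d$ in cyclic order. The flip of $e$ gives triangles $(a,d,f)$ and $(b,c,f)$, where $ef\le ac+bd$.
\item[(3)] Suppose that $e$ lies between a triangle $(a,b,e)$ and the $j$th monogon. Replace $e$ by the arc $f$ which surrounds the same puncture and has both ends in the corner between $a$ and $b$. This flip gives a triangle $(a,b,f)$ and a monogon, where $ef\le a^2+|k_j|ab+b^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The holonomy around a triangle is trivial. Hence $W(m_a)U(h)W(m_b)\in NW(m_c)N$, and \eqref{eq:WUW} gives $ab|h|=c$. The holonomy around a monogon is $W(m_{e_j})U(h)$, whose trace is $-m_{e_j}h$. This proves (1).

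In (2), after sliding endpoints, $f$ is homotopic to the path consisting of $a$, the two corners at one end of $e$, and $d$. By \eqref{eq:WUW} and (1),
\[
f\le ad\left(\frac b{ae}+\frac c{de}\right)=\frac{ac+bd}e.
\]
In (3), the corresponding path consists of $a$, three consecutive corners, and $b$. Thus
\[
f\le ab\left(\frac b{ae}+\frac{|k_j|}e+\frac a{be}\right).\qedhere
\]
\end{proof}

In particular, we have
\begin{equation}\label{eq:H}
|\lambda|\le H(\Delta):=\sum_{\text{triangles }(a,b,c)}\frac{a^2+b^2+c^2}{abc}+\sum_{j=1}^n\frac{|k_j|}{e_j}.
\end{equation}

\section{Upper bound for the level}
The purpose of this section is the next theorem, which contains Theorem \ref{intro:main} (1). A triangulation is called a \emph{unit triangulation} if all of its arcs have length $1$.

\begin{theorem}\label{thm:bound}
Let $\Sigma$ be a surface other than the unpunctured disk. Let $\rho$ be a non-degenerate connection on $\Sigma$ with values in an admissible group. Then $|\lambda|\le\Lambda(\Sigma)$. If equality holds and $t(\Sigma)\ge1$, then $\rho$ has a unit triangulation.
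\end{theorem}

\subsection{Delaunay condition}
We begin with a numerical lemma, in which the lengths may be arbitrary positive numbers attached to the arcs of $\Delta$. For an arc $e$, let $D(e)$ be the sum of two terms, one for each side of $e$. A side contributes $(a^2+b^2-e^2)/(ab)$ if it belongs to a triangle with remaining sides $a,b$. It contributes $|k_j|$ if it belongs to the $j$th monogon. Between two triangles, $D(e)/e$ is Penner's simplicial coordinate.

\begin{lemma}\label{lem:schur}
Assume $t(\Sigma)\ge1$. If $e\ge1$ and $D(e)\ge0$ for all $e\in\Delta$, then $H(\Delta)\le\Lambda(\Sigma)$. Equality holds only if all lengths are $1$.
\end{lemma}

\begin{proof}
Collecting terms piece by piece gives $H(\Delta)=\sum_eD(e)/e$. Hence $H(\Delta)\le\sum_eD(e)$. In the latter sum, the $j$th monogon contributes $|k_j|$, and a triangle with sides $a\ge b\ge c$ contributes
\begin{align*}
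&\frac{a^2+b^2-c^2}{ab}+\frac{b^2+c^2-a^2}{bc}+\frac{c^2+a^2-b^2}{ca}\\
&\qquad=3-\frac{(a-b)^2(a+b-c)+c(a-c)(b-c)}{abc}.
\end{align*}
This is at most $3$, with equality only for $a=b=c$ (Schur's inequality). Thus $H(\Delta)\le\Lambda(\Sigma)$.

If equality holds, every triangle is equilateral. Since $\Sigma$ is connected, all arcs then have a common length $e$. We obtain $H(\Delta)=\Lambda(\Sigma)/e$, so $e=1$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $t(\Sigma)\ge1$, and let $\rho$ be any connection for which every essential arc has length at least $1$. Then $|\lambda|\le\Lambda(\Sigma)$. If equality holds, $\rho$ has a unit triangulation.
\end{proposition}

\begin{proof}
For a triangulation $\Delta$, set
\[
V(\Delta)=\sum_{\text{triangles }(a,b,c)}abc.
\]
Every arc is a side of some triangle, so its length lies in $[1,V(\Delta)]$. Let $\Delta'$ be obtained by flipping $e$. In the situation of Lemma \ref{lem:flip} (2), the identity
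\[
(ac+bd)(ad+bc)=cd(a^2+b^2)+ab(c^2+d^2)
\]
gives
\begin{equation}\label{eq:V1}
V(\Delta')-V(\Delta)=f(ad+bc)-e(ab+cd)\le\frac{abcd}eD(e).
\end{equation}
In the situation of Lemma \ref{lem:flip} (3), we have
\begin{equation}\label{eq:V2}
V(\Delta')-V(\Delta)=ab(f-e)\le\frac{a^2b^2}eD(e).
\end{equation}
The only other possibility is that both sides of $e$ belong to one triangle $(e,e,b)$. In that case $D(e)=2b/e>0$.

Choose triangulations $\Delta_i$ with $V(\Delta_i)\to\inf V$. There are finitely many combinatorial types, and the lengths are bounded. After passing to a subsequence, the $\Delta_i$ therefore have the same type, and their lengths converge to numbers at least $1$.

For $\Delta=\Delta_i$, the left-hand sides of \eqref{eq:V1} and \eqref{eq:V2} are at least $\inf V-V(\Delta_i)$, which tends to $0$. Hence the limiting lengths satisfy $D(e)\ge0$ for every $e$. By \eqref{eq:H} and Lemma \ref{lem:schur},
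\[
|\lambda|\le\lim_iH(\Delta_i)\le\Lambda(\Sigma).
\]

Suppose that $|\lambda|=\Lambda(\Sigma)$. Then all limiting lengths are $1$, so all limiting values of $D(e)$ are at least $1$. For large $i$, Lemma \ref{lem:schur} thus applies to $\Delta_i$ itself. Since $H(\Delta_i)\ge|\lambda|=\Lambda(\Sigma)$, it is a unit triangulation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}
It remains to deal with arcs of length zero. We do this by cutting along them.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Every connection on the once-punctured disk is degenerate, so $t(\Sigma)\ge0$. We use induction on $t(\Sigma)$.

Let $\Sigma$ be the unpunctured annulus, and let $M$ be the holonomy of an arc joining its boundary circles. Then $MU(\lambda_1)M^{-1}=U(-\lambda_2)$. If $M\in N$, this gives $\lambda_1+\lambda_2=0$. Otherwise $m_{12}\ne0$ by admissibility. The $(1,2)$-entry of the left-hand side is $\lambda_1m_{12}^2$, so $\lambda_1=\lambda_2=0$. In both cases $\lambda=0=\Lambda(\Sigma)$.

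Now let $\Sigma$ be any other surface. Suppose first that all essential arcs have length at least $1$. If $t(\Sigma)\ge1$, Proposition \ref{prop:core} applies. If $\Sigma$ is the twice-punctured disk, \eqref{eq:H} gives $|\lambda|\le|k_1|+|k_2|=\Lambda(\Sigma)$.

Suppose next that an essential arc $\alpha$ has length less than $1$. By admissibility, $\rho(\alpha)\in N$. For an interior point $x$ of $\alpha$, let $G(x)$ be the inverse of the holonomy along $\alpha$ from $\alpha(0)$ to $x$, and put $G=I$ elsewhere. After this gauge change, every subpath of $\alpha$ has holonomy in $N$.

Cut $\Sigma$ along $\alpha$. We obtain one or two surfaces $\Sigma_i$, with connections in the same admissible group. They have the following properties.
\begin{itemize}
\item No $\Sigma_i$ is an unpunctured disk, because $\alpha$ is essential and $\Sigma$ is not the unpunctured annulus.
\item The connections are non-degenerate. Indeed, a simple path from $\alpha$ to a puncture can be prolonged along $\alpha$ to $\partial\Sigma$, which conjugates the associated holonomy by an element of $N$.
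\item The levels add up to $\lambda$, because the two copies of $\alpha$ have opposite orientations and $N$ is abelian.
\item We have $\sum_it(\Sigma_i)=t(\Sigma)-2$, because cutting increases $\chi$ by $1$.
\end{itemize}
The first two properties give $t(\Sigma_i)\ge0$, and then the last gives $t(\Sigma_i)<t(\Sigma)$. By induction,
\[
|\lambda|\le\sum_i\Lambda(\Sigma_i)=\Lambda(\Sigma)-6.
\]
So the inequality is strict in this case, and both assertions follow.
\end{proof}

\section{Tuples of maximal level}\label{sec:max}
In this section, we prove Theorem \ref{intro:main} (2) and (3). Let $\Sigma=\Sigma_{g,n}$ and $k_j\in\ZZ_{\ge0}$.

\subsection{Marked triangulations}
The \emph{standard weight} of a corner is $1$ in a triangle and $k_j$ in the $j$th monogon. The standard weights of a triangulation add up to $\Lambda$.

\begin{definition}
A \emph{rooted triangulation} is a triangulation avoiding $*$, up to isotopies fixing $*$. A \emph{marked triangulation} is a pair $(\Delta,i)$ consisting of a rooted triangulation and an integer $0\le i<h$, where $h$ is the standard weight of the corner containing $*$.
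\end{definition}

Given $(\Delta,i)$, attach $W$ to every arc and $U(h)$ to every corner of standard weight $h$. Divide the corner containing $*$ by attaching $U(i)$ to the part before $*$ and $U(h-i)$ to the part after it. Since $(WU(1))^3=I$, multiplication along paths defines a homomorphism
\[
\rho_{\Delta,i}\colon\pi_1(\Sigma_{g,n},*)\to PSL(2,\ZZ).
\]
As $\tr(WU(k_j))=-k_j$, this is, up to signs, a tuple of type $(g;k_1,\dots,k_n)$ and level $\Lambda$.

\begin{theorem}\label{thm:bijection}
The map $(\Delta,i)\mapsto\rho_{\Delta,i}$ is a $\Mod_{g,n}$-equivariant bijection from the marked triangulations to the non-degenerate tuples of level $\Lambda$ in $SL(2,\ZZ)$, taken up to signs. Every non-degenerate tuple of level $\Lambda$ in an admissible group is conjugate to one of these by an element of $N$.
\end{theorem}

To recover $\Delta$ from $\rho_{\Delta,i}$, we need a lemma.

\begin{lemma}\label{lem:unique}
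For $\rho_{\Delta,i}$, every essential arc not isotopic to an arc of $\Delta$ has length at least $2$.
\end{lemma}

\begin{proof}
Orient such an arc $\alpha$ and put it in minimal position with respect to $\Delta$. It crosses $\Delta$, since an arc inside a single piece is inessential or parallel to a side.

The crossings divide $\alpha$ into segments. By minimality, there are no unpunctured bigons or half-bigons. Hence the first and last segments lie in triangles and join a corner to the opposite side. Each other segment either joins two different sides of a triangle or goes around the puncture of a monogon. In both cases it runs parallel to a corner, whose weight we denote by $h\ge0$.

Slide each crossing point along its arc of $\Delta$ to the endpoint on the right of $\alpha$. An intermediate segment then has holonomy
\[
U(h)=\begin{bmatrix}1&0\\-h&1\end{bmatrix}\quad\text{or}\quad WU(-h)W^{-1}=\begin{bmatrix}1&-h\\0&1\end{bmatrix},
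\]
according as its corner is on the right or on the left. The product of these matrices has the form $M=\begin{bmatrix}p&-q\\-r&s\end{bmatrix}$ with $p,s\ge1$ and $q,r\ge0$.

After sliding the endpoints of $\alpha$, its first and last segments have holonomies $WU(1)$ and $U(1)W$. The length of $\alpha$ is therefore
\[
\bigl|(WU(1)MU(1)W)_{12}\bigr|=p+q+r+s\ge2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
Equivariance follows from the construction. A degenerate tuple has an arc of length zero cutting off a once-punctured disk, and this arc is essential. Thus $\rho_{\Delta,i}$ is non-degenerate by Lemma \ref{lem:unique}.

Let $\rho$ be a non-degenerate tuple of level $\Lambda$ in an admissible group. By Theorem \ref{thm:bound}, it has a unit triangulation $\Delta$, which we may take to avoid $*$. Normalize the connection; this does not affect based loops. By Lemma \ref{lem:flip} (1), the absolute values of the weights are the standard weights. Both the weights and their absolute values add up to $\Lambda$, so every weight is standard. Each triangle now gives a relation
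\[
W(m_a)U(1)W(m_b)=\pm U(-1)W(m_c)U(-1).
\]
Comparing $(2,1)$-entries yields $m_c-1/m_c=0$. Hence every arc has holonomy $W$.

It follows that all arcs and corners have integral holonomy, except possibly the two parts of the corner divided by $*$. A gauge change at $*$ makes these integral too. Thus $\rho$ is conjugate by $N$ to a tuple in $SL(2,\ZZ)$.

Assume now that $\rho$ itself is integral. The normalizing gauge change is then integral, by \eqref{eq:bruhat} with $m=\pm1$. Fix a lift of $*$ to the universal cover of $\partial\Sigma$, and number the lifted endpoints of $\Delta$ as
\[
\cdots<z_{-1}<z_0<*<z_1<z_2<\cdots.
\]
Let $U(\tau_r)$ be the holonomy along the boundary from $*$ to $z_r$. The differences $\tau_{r+1}-\tau_r$ are the standard weights. Hence $(\tau_r)$ is a non-decreasing sequence of integers, unbounded in both directions.

Let $M$ be the holonomy of a based loop that runs along the boundary to $z_r$, follows the arc starting there, and returns along the boundary. By \eqref{eq:bruhat}, $\tau_r=-m_{22}/m_{12}$. Consequently, sliding the endpoints of $\Delta$ across $*$ only shifts the numbering of the sequence $(\tau_r)$. All rooted triangulations isotopic to $\Delta$ arise by such sliding. Exactly one of them therefore satisfies
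\begin{equation}\label{eq:root}
\tau_0\le0<\tau_1.
\end{equation}
For this rooted triangulation we have $\rho=\rho_{\Delta,-\tau_0}$, which proves surjectivity.

Conversely, $\rho_{\Delta,i}$ determines the isotopy class of $\Delta$ by Lemma \ref{lem:unique}. It has $\tau_0=-i$ and $\tau_1=h-i$, so \eqref{eq:root} determines the rooting and then $i$. This proves injectivity.
\end{proof}

\subsection{Number of orbits}
The dual of a triangulation of $\Sigma_{g,n}$ is a ribbon graph of genus $g$ with one face. It has $n$ labeled leaves and $6g+2n-3$ edges, and its other vertices are trivalent. Every such graph arises in this way.

We use the following result of Walsh and Lehman \cite{WL}; see also \cite{BV}. For $g\ge1$, the number of trivalent ribbon graphs of genus $g$ with one face and a distinguished side of an edge is
\begin{equation}\label{eq:WL}
\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}.
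\end{equation}

\begin{theorem}\label{thm:count}
The group $\Mod_{g,n}$ acts freely on the marked triangulations, and the number of orbits is
\[
\Lambda\cdot\frac{(6g+2n-4)!}{12^g\,g!\,(3g+n-2)!}.
\]
\end{theorem}

\begin{proof}
A mapping class preserving a rooted triangulation preserves the corner containing $*$. It therefore preserves every corner, every oriented arc and every piece. The pieces are disks with at most one puncture, so the class is trivial by Alexander's lemma. Thus the action is free.

The orbits are the combinatorial types of marked triangulations. A triangulation has $\Lambda$ pairs consisting of a corner and an integer $0\le i<h$, and the automorphisms of its dual graph act freely on them. The number of orbits is therefore $\Lambda\nu_{g,n}$, where
\[
\nu_{g,n}=\sum_{\mathcal G}\frac1{|\mathrm{Aut}\,\mathcal G|}
\]
and the sum runs over the isomorphism classes of dual graphs.

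A graph with $n+1$ labeled leaves has no non-trivial automorphism. Delete its last leaf together with its edge, and smooth the resulting bivalent vertex. This is a bijection onto the graphs with $n$ labeled leaves and a distinguished side of an edge. Automorphisms act freely on sides of edges, so
\[
\nu_{g,n+1}=2(6g+2n-3)\,\nu_{g,n}.
\]
We have $\nu_{0,3}=2$. For $g\ge1$, the value $\nu_{g,0}$ is \eqref{eq:WL} divided by $12g-6$. The numbers $(6g+2n-4)!/(12^gg!(3g+n-2)!)$ satisfy the same recursion and have the same initial values.
\end{proof}

\begin{example}\label{ex:count}
The first numbers of orbits are as follows.
\[
\begin{array}{c|ccccc}
(g,n)&(0,3)&(0,4)&(1,0)&(1,1)&(2,0)\\\hline
\text{orbits}&2(3+\sum k_j)&12(6+\sum k_j)&1&9+k_1&105
\end{array}
\]
The single orbit for $(1,0)$ corresponds to the classical Markov tree.

If $g=0$ and all $k_j$ equal $k$, the same proof shows that the full braid group acts freely. Dividing by $n!$, we find that it has
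\[
\frac{(k+3)n-6}{n(n-1)}\binom{2n-4}{n-2}
\]
orbits. For $n=3$ this is $k+1$. For $k=2$ it is exactly the number of inequivalent factorizations of length $n$ constructed by Degtyarev \cite{Deg}.
\end{example}

\section{Markov-monodromy triples and Cohn triples}
In this section, we return to three factors and keep track of signs. The moves \eqref{eq:braid} generate the action of the full braid group. In particular, a triple is degenerate if and only if some braid equivalent triple has a factor in $N$.

\subsection{Markov-monodromy triples}
Equation \eqref{eq:GM} itself follows from the trace and product conditions.

\begin{lemma}\label{lem:vieta}
Let $X,Y,Z\in SL(2,\CC)$ have traces $-k_1,-k_2,-k_3$ and non-zero $(1,2)$-entries $a,b,c$, and suppose $XYZ=T_\lambda$. Then $(a,b,c)$ satisfies \eqref{eq:GM}. For fixed $k_i$, the triple is determined by $a,b,c$ and $x_{11}$. The braid moves and their inverses act on $(a,b,c)$ as the three Vieta jumpings, up to a simultaneous permutation of entries and traces.
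\end{lemma}

\begin{proof}
Write $X,Y,Z$ in the form \eqref{eq:bruhat}, with parameters $(p_i,q_i)$ for $i=1,2,3$. The traces give
\[
p_1+q_1=\frac{k_1}a,\qquad p_2+q_2=\frac{k_2}b,\qquad p_3+q_3=\frac{k_3}c.
\]
Compare the $(1,2)$-entries in $XY=T_\lambda Z^{-1}$, $YZ=X^{-1}T_\lambda$ and $ZT_\lambda^{-1}X=Y^{-1}$. By \eqref{eq:WUW},
\begin{equation}\label{eq:pq}
q_1+p_2=-\frac c{ab},\qquad q_2+p_3=-\frac a{bc},\qquad q_3+p_1=\lambda-\frac b{ca}.
\end{equation}
Equating the sums of the two displayed lines gives \eqref{eq:GM}. These relations also determine all parameters from $q_1=-x_{11}/a$.

The new factors produced by the moves are $Y^{-1}T_\lambda Z^{-1}$, $(XZ)^{-1}T_\lambda$, $T_\lambda(XZ)^{-1}$ and $X^{-1}T_\lambda Y^{-1}$. Their $(1,2)$-entries are $a',b',b',c'$ respectively, where
\begin{align*}
a'&=bc(\lambda-p_2-q_3)=\lambda bc-k_2c-k_3b-a,\\
b'&=-ac(q_1+p_3)=\lambda ac-k_1c-k_3a-b,\\
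c'&=ab(\lambda-p_1-q_2)=\lambda ab-k_1b-k_2a-c.
\end{align*}
These are the Vieta jumpings of \eqref{eq:GM}.
\end{proof}

We have $cc'=a^2+k_3ab+b^2$, and similarly for $a'$ and $b'$. Hence, when $k_i\ge0$, the braid moves preserve positivity of the $(1,2)$-entries. Put
\[
E(k,\ell)=\begin{bmatrix}\ell&1\\-\ell^2-k\ell-1&-k-\ell\end{bmatrix}.
\]

\begin{theorem}\label{thm:three}
Let $k_1,k_2,k_3\in\ZZ_{\ge0}$ and $\Lambda=3+k_1+k_2+k_3$. Let $X,Y,Z\in SL(2,\ZZ)$ have traces $-k_1,-k_2,-k_3$ and product $T_\Lambda$. Then exactly one of the following occurs.
\begin{itemize}
\item[(1)] After changing the signs of two factors of trace zero if necessary, $(X,Y,Z)$ is braid equivalent to
\[
\bigl(E(k_1',\ell),\ E(k_2',\ell-k_2'-1),\ E(k_3',\ell-k_2'-k_3'-2)\bigr)
\]
for some $\ell\in\ZZ$ and some permutation $(k_1',k_2',k_3')$ of $(k_1,k_2,k_3)$. After this sign change, $(x_{12},y_{12},z_{12})$ is a positive solution of \eqref{eq:GM} with $\lambda=\Lambda$.
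\item[(2)] Some $k_i$ equals $2$, and $(X,Y,Z)$ is braid equivalent to $(T_s,M,M^{-1}U(\Lambda-s))$ for some $s\in\ZZ$ and $M\in SL(2,\ZZ)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that the triple is degenerate. The moves \eqref{eq:braid} carry a factor in $N$ to the first position without changing it. Its trace is non-positive, so it equals some $T_s$. This gives (2).

Otherwise, Theorem \ref{thm:bound} provides a unit triangulation of $\Sigma_{0,3}$. It consists of one triangle and three monogons. The three standard generating loops, pushed off $*$, form another such triangulation. Some orientation-preserving homeomorphism, possibly permuting the punctures, carries one to the other, and it can be isotoped to fix the boundary. After braid moves we may therefore assume $a,b,c\in\{\pm1\}$, with traces $-k_1',-k_2',-k_3'$.

Equation \eqref{eq:GM} now reads
\[
3abc+k_1'a+k_2'b+k_3'c=3+k_1'+k_2'+k_3'.
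\]
Hence $abc=1$, and only factors of trace zero can have entry $-1$. Sign changes are compatible with braid moves, so the permitted sign change gives $a=b=c=1$. With $\ell=x_{11}$, the relations \eqref{eq:pq} give the matrices in (1).

In case (1), positivity holds throughout the braid orbit after the sign change. This also shows that (1) and (2) exclude each other.
\end{proof}

\begin{corollary}\label{cor:equal}
Theorem \ref{intro:three} holds.
\end{corollary}

\begin{proof}
Only case (2) with $k=2$ remains to be examined. We have
\[
\tr(M^{-1}U(9-s))=\tr M+(9-s)m_{12}.
\]
Both traces are $-2$, so $s=9$ or $m_{12}=0$. These are the two listed families. Both consist of degenerate triples, whose $(1,2)$-entries cannot all be positive.
\end{proof}

\subsection{Cohn triples and the maps $\Phi,\Psi$}
Fix $k\in\ZZ_{\ge0}$ and write $T=T_{3k+3}$. Let $\mathcal M$ be the set of triples in $SL(2,\ZZ)^3$ satisfying (i) and (ii). Let $\mathcal C$ be the set of $(P,Q,R)\in SL(2,\ZZ)^3$ such that
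\[
\tr(TP)=\tr(TQ)=\tr(TR)=k,\qquad Q=PR+kT^{-1}.
\]
Note that $\tr(TP)=(3k+3)p_{12}-\tr P$, and that $-kT^{-1}$ is the matrix $S$ of \cite{GMS}. Thus the $k$-generalized Cohn triples are the elements of $\mathcal C$ whose $(1,2)$-entries form a $k$-GM triple.

Put $J=\begin{bmatrix}1&0\\-k&-1\end{bmatrix}$, so that $J^2=I$ and $JTJ=T^{-1}$. For $M\in SL(2,\ZZ)$ of trace $-k$, multiplication gives
\[
-JTM^{-1}J=\begin{bmatrix}-m_{11}+km_{12}-k&m_{12}\\ m_{21}-(k+3)m_{11}+k(2k+3)(m_{12}-1)&-m_{22}+(2k+3)m_{12}-k\end{bmatrix}.
\]
The right-hand side is the matrix $\psi(M)$ of \cite{GMS}. The maps considered there are
\begin{align*}
\Psi(X,Y,Z)&=(\psi(X),\psi(Y),\psi(Z)),\\
\Phi(X,Y,Z)&=(-(YZ)^{-1},-(XZ)^{-1},-(XY)^{-1}).
\end{align*}
We also set
\[
\iota(X,Y,Z)=(JX^{-1}J,\ JXY^{-1}X^{-1}J,\ JTZ^{-1}T^{-1}J).
\]

\begin{proposition}\label{prop:cohn}
The map $\Phi\colon\mathcal M\to\mathcal C$ is a bijection, with inverse
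\[
(P,Q,R)\mapsto(-TP,\ (RTP)^{-1},\ -RT).
\]
The map $\iota$ is an involution of $\mathcal M$, and $\Psi=\Phi\circ\iota$.
\end{proposition}

\begin{proof}
If $(P,Q,R)=\Phi(X,Y,Z)$, then $TP=-X$, $TQ=-XYX^{-1}$ and $RT=-Z$. This gives the trace conditions. Since $Y^{-2}=-kY^{-1}-I$, we also have
\[
PR=Z^{-1}Y^{-2}X^{-1}=-kT^{-1}+Q.
\]
Conversely, for $(P,Q,R)\in\mathcal C$, the displayed triple has product $T$, and $\tr(RTP)=\tr(TQ-kI)=-k$. It thus lies in $\mathcal M$. Elements of either set are determined by their first and last components, so the two maps are mutually inverse.

The map $\iota$ replaces each of $X$, $XY$ and $XYZ$ by its inverse conjugated by $J$. It is therefore an involution of $\mathcal M$. Substitution gives
\[
\Phi(\iota(X,Y,Z))=(-JTX^{-1}J,\ -JTY^{-1}J,\ -JTZ^{-1}J)=\Psi(X,Y,Z).\qedhere
\]
\end{proof}

Since the bijection $\Psi\colon\mathcal M\to\mathcal C$ preserves $(1,2)$-entries, we obtain the following.

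\begin{corollary}\label{cor:cohn}
For $k\ne0,2$, every element of $\mathcal C$ is a $k$-generalized Cohn triple. For $k=0,2$, the exceptions are the images under $\Psi$ of those in Theorem \ref{intro:three}.
\end{corollary}

\begin{remark}
Place $*$ and the three punctures on a diameter of the disk. The reflection in this diameter inverts the loops corresponding to $X$, $XY$ and $XYZ$. Hence, up to conjugation by $J$, the involution $\Phi^{-1}\circ\Psi$ is the action of this reflection on representations. This is the interpretation asked for in \cite[Section 5.4]{GMS}. The relation between generalized Cohn matrices and the products $TM^{-1}$ appears, in another normalization, in \cite{Gword}.
\end{remark}

\section{Triples of lower level}
In this section, we weaken (ii) to $\tr(XYZ)=-2$ and $XYZ\ne-I$. After conjugation in $SL(2,\ZZ)$, this means $XYZ=T_\lambda$ for an integer $\lambda\ne0$.

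\begin{theorem}\label{thm:lower}
Let $k\in\ZZ_{\ge0}$ and $\lambda\in\ZZ\setminus\{0\}$. Consider the non-degenerate triples in $SL(2,\ZZ)$ with traces $-k$ and product $T_\lambda$.
\begin{itemize}
\item[(1)] Each braid orbit contains a triple whose $(1,2)$-entries have absolute value at most $8(k+1)^2/|\lambda|$. There are finitely many orbits.
\item[(2)] Let $k\ge1$ and $\lambda\ge2k+3$. Such triples exist if and only if $\lambda=2k+d+(k+2)/d$ for a positive divisor $d$ of $k+2$. In that case, every orbit contains a triple whose $(1,2)$-entries are $1,1,d$ in some order.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a triple in the orbit minimizing $|x_{12}y_{12}z_{12}|$. Denote its $(1,2)$-entries, in some order, by $a,b,c$, with absolute values $1\le A\le B\le C$. Let $c'$ be the Vieta jumping of $c$, so that
\[
c+c'=\lambda ab-k(a+b),\qquad cc'=a^2+kab+b^2.
\]
By Lemma \ref{lem:vieta} and minimality, $C':=|c'|\ge C$. From $(C-B)(C'-B)\ge0$ we obtain
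\begin{equation}\label{eq:CC}
2B\le C+C'\le2B+kA+\frac{A^2}B\le2B+(k+1)A.
\end{equation}
Consequently,
\begin{equation}\label{eq:AB}
|\lambda|\le\frac{k+2}A+\frac{2k}B+\frac A{B^2}\le\frac{3k+3}A.
\end{equation}

First, we prove (1). Suppose $B>2(k+1)A$, and put $\tau=\lambda a-k$. Then $cc'>0$, so $C+C'=|\tau b-ka|$. By \eqref{eq:CC},
\[
\bigl||\tau|-2\bigr|B\le(2k+1)A<B,
\]
and hence $\tau=\pm2$. Equation \eqref{eq:GM} takes the form
\[
b^2-\tau bc+c^2+ka(b+c)+a^2=0.
\]
If $\tau=-2$, then $(b+c)/a$ is a rational root of $x^2+kx+1$. This forces $k=2$ and $\lambda a=0$, a contradiction.

If $\tau=2$, then $c+c'=2b-ka$ shows that $b$ and $c$ have the same sign. Therefore $kA(B+C)=(C-B)^2+A^2$, and in particular $k\ge1$. Since $C-B\le(k+1)A/2$ by \eqref{eq:CC}, we get
\[
4k(k+1)A<2kB\le\left(\frac{(k+1)^2}4+1\right)A,
\]
which is again impossible.

Thus $B\le2(k+1)A$ and $C\le\frac52(k+1)A$. The asserted bound follows from \eqref{eq:AB}. The full twist acts as conjugation by $T_\lambda^{\pm1}$. It fixes the $(1,2)$-entries and changes $x_{11}$ by $\pm\lambda x_{12}$. Finiteness now follows from Lemma \ref{lem:vieta}.

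Second, we prove (2). By \eqref{eq:AB} we have $A=1$. Also $B=1$, since $B\ge2$ would give $\lambda\le2k+9/4$. The non-zero integers $c,c'$ satisfy $|c+c'|\le|cc'|+1$. If $ab=-1$, this gives $\lambda\le|k-2|+1$. If $a=b=-1$, it gives $\lambda+2k\le k+3$. Both contradict the assumptions.

Hence $a=b=1$, $cc'=k+2$ and $c+c'=\lambda-2k>0$. So $\lambda$ has the stated form, with $d=c$ or $d=c'$, and both choices occur in the orbit.

Conversely, given $d$, set $X=E(k,0)$, $Y=E(k,-k-d)$ and $Z=(XY)^{-1}T_\lambda$. The $(1,2)$-entries are $1,1,d$. Lemma \ref{lem:vieta} gives $2+d^2+2kd-\tr Z=\lambda d$, that is, $\tr Z=-k$. This triple is non-degenerate, because braid moves preserve positivity.
\end{proof}

\begin{example}
For $k=4$, the levels at least $11$ are $15$ and $13$. Level $13$ has the entries $(1,1,2)$. The corresponding values of $\lambda a-k$, $\lambda b-k$, $\lambda c-k$ are $(9,9,22)$, which is the non-induced solution of the second Markov equation noted in \cite[Section 2]{GMS}.

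The last construction in the proof also works for $d=-1$, and gives the entries $(1,1,-1)$ at level $k-3$. Thus the positivity in Theorem \ref{intro:three} does not extend to all levels.
\end{example}

\end{document}
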